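\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\conv}{\operatorname{conv}}

\title{Collapsibility and Helly's theorem with tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(d,t)$ be the Helly number, for convex sets in $\R^d$, of the property ``all but at most $t$ of the sets have a common point''. We prove that the subfamilies with this property form an $(h(d,t)-1)$-collapsible complex. This is best possible for all $d$ and $t$, proves two conjectures of Kim and Lew in the case of convex sets, and yields an optimal colorful Helly theorem with tolerance. We also settle a problem of Eckhoff by showing that $h(2,t)\le\binom{t+3}{2}$, and that in fact $h(2,t)=O(t\log t)$.
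\end{abstract}

\maketitle

\section{Introduction}

Let $(C_v)_{v\in V}$ be a finite family of convex sets in $\R^d$, where $d\ge1$. Repeated sets and empty sets are allowed. Given an integer $t\ge0$, call $S\subseteq V$ \emph{$t$-feasible} if some point lies in all but at most $t$ of the sets $C_v$, $v\in S$. Let $h(d,t)$ be the largest size, over all such families, of a minimal set that is not $t$-feasible. Helly's theorem says that $h(d,0)=d+1$.

The $0$-feasible sets form a simplicial complex, the \emph{nerve} of the family. For any complex $K$ on $V$, the \emph{tolerance complex} of $K$ is
\[
\T_t(K)=\{S\subseteq V : |S\setminus F|\le t \text{ for some } F\in K\}.
\]
If $K$ is the nerve, then $\T_t(K)$ consists of the $t$-feasible sets.

A hypergraph without isolated vertices is \emph{$m$-critical} if its covering number is $m$ and drops upon the removal of any edge. The \emph{Erd\H{o}s--Gallai number} $\eta(r,m)$ is the largest number of vertices in an $r$-uniform $m$-critical hypergraph. The starting point of the subject is the following.

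\begin{theorem}[Eckhoff \cite{Eck}, Montejano and Oliveros \cite{MO}]\label{t.mo}
If all minimal non-faces of $K$ have size at most $d+1$, then all minimal non-faces of $\T_t(K)$ have size at most $\eta(d+1,t+1)$. In particular, $h(d,t)\le\eta(d+1,t+1)$.
\end{theorem}

(A minimal non-face of $\T_t(K)$ is the vertex set of a $(t+1)$-critical hypergraph whose edges are minimal non-faces of $K$, and small edges can be padded with new vertices.) It is known that $\eta(2,m)=2m$ and $\eta(r,2)=\lfloor (r+2)^2/4\rfloor$, and that $h(d,t)=\eta(d+1,t+1)$ when $d=1$ or $t=1$; see \cite{KL,MO}.

Eckhoff \cite{Eck} asked whether $h(2,t)\le\binom{t+3}{2}$. This was shown for $t=1$ by Nadler and by Perles, and for $t=2,3$ by Jobson, K\'ezdy and Lehel; see \cite{JKL}. These last authors also showed that the general case would follow from a conjecture of Szemer\'edi and Petruska, which is equivalent to $\eta(3,m)=\binom{m+2}{2}$. The asymptotic form of that conjecture, proved in \cite{KeL}, gives $h(2,t)\le(\frac12+o(1))t^2$.

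Nerves of convex sets in $\R^d$ satisfy more than Helly's theorem. By a theorem of Wegner \cite{Weg} they are $d$-collapsible, and hence $d$-Leray (both terms are defined in Section \ref{s.tool}). These properties account for the colorful and fractional Helly theorems, and Kim and Lew studied how they are affected by tolerance.

\begin{theorem}[Kim and Lew \cite{KL}]\label{t.kl}
There is a function $g$ such that $\T_t(K)$ is $g(d,t)$-Leray whenever $K$ is $d$-collapsible.
\end{theorem}

Their function is optimal for $d=1$, and they also found the optimal value for $d=2$, $t=1$. For each $d\ge2$, however, it grows exponentially with $t$, while $\eta(d+1,t+1)=O(t^d)$. They proposed the following.

\begin{conjecture}[Kim and Lew \cite{KL}]\label{c.kl}
Let $\eta=\eta(d+1,t+1)$.
\begin{enumerate}[(i)]
\item If $K$ is $d$-Leray, then $\T_t(K)$ is $(\eta-1)$-Leray.
\item If $K$ is $d$-collapsible, then $\T_t(K)$ is $(\eta-1)$-collapsible.
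\end{enumerate}
\end{conjecture}

Selvaraja \cite{Sel} recently verified a number of special cases. Among them are (i) for flag complexes with $t\le3$, and (ii) for $d=1$ when $t\le 3$ or when $K$ is a nerve of intervals.

Our main result covers the case that motivated the conjecture, that of convex sets, in all dimensions and with the exact constant.

\begin{theorem}\label{t.main}
If $K$ is the nerve of a finite family of convex sets in $\R^d$, then $\T_t(K)$ is $(h(d,t)-1)$-collapsible.
\end{theorem}

By Theorem \ref{t.mo}, both parts of Conjecture \ref{c.kl} hold for such nerves. The bound cannot be lowered for any $d$ and $t$, because a minimal non-face of size $h$ rules out $(h-2)$-collapsibility.

A \emph{rainbow set} for $S_1,\dots,S_k$ is a set whose elements can be assigned injectively to indices $i$, with each element belonging to its own $S_i$. Theorem \ref{t.main} yields the following extension of Lov\'asz's colorful Helly theorem, which is the case $t=0$.

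\begin{corollary}\label{c.rainbow}
Let $(C_v)_{v\in V}$ be convex sets in $\R^d$. Any $h(d,t)$ subsets of $V$ that are not $t$-feasible have a rainbow set that is not $t$-feasible.
\end{corollary}

This too is sharp, as shown by $h(d,t)-1$ copies of an extremal set in the definition of $h(d,t)$. Our second result answers Eckhoff's question, and shows that for large $t$ much more is true.

\begin{theorem}\label{t.plane}
For every $t\ge0$,
\[
h(2,t)\le\binom{t+3}{2}\qquad\text{and}\qquad h(2,t)\le (t+1)\big(8\log_2(t+1)+17\big).
\]
\end{theorem}

The three sides of a triangle, each taken $t+1$ times, show that $h(2,t)\ge3(t+1)$. Thus in the plane the optimal constant in Theorem \ref{t.main} and Corollary \ref{c.rainbow} is nearly linear in $t$, whereas the constant in Conjecture \ref{c.kl} is quadratic.

We do not settle Conjecture \ref{c.kl} for arbitrary complexes. We do prove part (ii) in full for $d=1$, and up to a polynomial factor in general.

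\begin{theorem}\label{t.abstract}
Let $K$ be $d$-collapsible, where $d\geq 1$.
\begin{enumerate}[(i)]
\item If $d=1$, then $\T_t(K)$ is $(2t+1)$-collapsible.
\item In general, $\T_t(K)$ is $(d+1)^2\binom{d+t+1}{t}$-collapsible. This number is at most $(d+1)(d+t+1)\,\eta(d+1,t+1)$.
\end{enumerate}
\end{theorem}

The scheme behind Theorem \ref{t.main} comes from the work of Briggs and Kim \cite{BK} on matroid polytopes, which builds on that of Aharoni, Holzman and Jiang \cite{AHJ}. There one removes the faces containing a minimal set with extreme optimum, and then perturbs the data outside this set, so that what remains is a complex of the same kind. We apply this step to the nerve, with the lexicographic optimum familiar from Wegner's theorem. The difficulty is that one collapse of $K$ removes from $\T_t(K)$ a family that may have many minimal members. We take this family apart by a second perturbation, in the opposite direction, in which one convex set is allowed to grow. The proof of Theorem \ref{t.plane} is a separate geometric argument.

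\section{A Topological Reduction}\label{s.tool}

By a \emph{complex} on a finite ground set $V$ we mean a family $K\subseteq 2^V$ that contains $\emptyset$ and is closed under taking subsets. Singletons need not be faces. For $W\subseteq V$, let $K[W]=K\cap2^W$, viewed as a complex on $W$. We ab\-bre\-viate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. For $\sigma\subseteq\tau$, the \emph{interval} $[\sigma,\tau]$ consists of all sets $S$ with $\sigma\subseteq S\subseteq\tau$; its \emph{bottom} is $\sigma$ and its \emph{top} is $\tau$.

If $|\sigma|\le d$ and $\tau$ is the only maximal face containing $\sigma$, then deleting $[\sigma,\tau]$ is a \emph{$d$-collapse}. A complex is \emph{$d$-collapsible} if all of its faces can be deleted by successive $d$-collapses. It is \emph{$d$-Leray} if no $K[W]$ has reduced homology in dimension $d$ or above. A $d$-collapsible complex is $d$-Leray \cite{Weg}, so its minimal non-faces have size at most $d+1$.

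We use the topological colorful Helly theorem in the form given in \cite{AHJ,BK}.

\begin{theorem}[Kalai and Meshulam \cite{KM}]\label{t.km}
Any $d+1$ non-faces of a $d$-collapsible complex have a rainbow set that is a non-face.
\end{theorem}

Applied to $\T_t(K)$, this reduces Corollary \ref{c.rainbow} to Theorem \ref{t.main}.

We shall need a version of collapsibility for families that are not complexes.

\begin{definition}
An \emph{$m$-peeling} of $\A\subseteq2^V$ is an ordered partition of $\A$ into intervals with bottoms of size at most $m$, such that whenever $S\subseteq S'$ are in $\A$, the interval of $S'$ comes no later than that of $S$.
\end{definition}

\begin{lemma}\label{l.peel}\hfill
\begin{enumerate}[(i)]
\item A complex is $m$-collapsible if and only if it has an $m$-peeling.
\item Suppose that $\A$ is partitioned into ordered blocks, and that no set lies in a later block than one of its subsets. If every block has an $m$-peeling, then so does $\A$.
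\item If $\A$ has an $m$-peeling and $\A'$ has an $m'$-peeling, then $\A\cap\A'$ has an $(m+m')$-peeling.
\item If $\A$ has an $m$-peeling and $A\subseteq D\subseteq V$, then so does the family $\{S\subseteq V:(S\setminus D)\cup A\in\A\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the intervals deleted in a sequence of collapses form a peeling. Conversely, once the intervals preceding $[\sigma,\tau]$ in a peeling are gone, every remaining face containing $\sigma$ lies in $[\sigma,\tau]$. For (ii), concatenate the peelings. For (iii), list the non-empty intersections of an interval of $\A$ with an interval of $\A'$ in lexicographic order. For (iv), the map $S\mapsto(S\setminus D)\cup A$ preserves inclusion, and the preimage of $[\sigma,\tau]$ is either empty or $[\sigma\setminus D,\tau\cup D]$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

We first isolate the two perturbations. Call $v$ a \emph{cone point} of $K$ if $F+v\in K$ for all $F\in K$. For a new element $z$, let $z*K$ be the complex of all sets $F$ and $F+z$ with $F\in K$.

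\begin{definition}\label{d.flex}
A class $\K$ of complexes is \emph{flexible} if the following hold for every $K\in\K$, with ground set $V$.
\begin{enumerate}[(a)]
\item $K[W]\in\K$ for all $W\subseteq V$.
\item If $v\in V$ is not a cone point, then there is $\tau\subseteq V$ with $\tau\notin K$, $\tau-v\in K$ and $K\cup2^\tau\in\K$.
\item If $K\ne\{\emptyset\}$, then there is a face $\sigma\ne\emptyset$, lying in only one maximal face $\tau$, such that both $K'=K\setminus[\sigma,\tau]$ (on $V$) and $K''=K\cup(z*K')$ (on $V+z$) belong to $\K$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t.general}
Let $\K$ be flexible, and let $t\ge0$ and $h\ge1$. Suppose that for all $K\in\K$ the minimal non-faces of $\T_t(K)$ have size at most $h$. Then $\T_t(K)$ is $(h-1)$-collapsible for all $K\in\K$.
\end{theorem}

Theorem \ref{t.main} is obtained by taking $h=h(d,t)$ and using the next lemma.

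\begin{lemma}\label{l.convex}
The nerves of finite families of convex sets in $\R^d$ form a flexible class.
\end{lemma}

\begin{proof}
Let $K$ be the nerve of $(C_v)_{v\in V}$. Write $C_F=\bigcap_{v\in F}C_v$, with $C_\emptyset=\R^d$. We may assume that the $C_v$ are compact: pick a point in each non-empty $C_F$, and replace each $C_v$ by the convex hull of the chosen points that it contains. Property (a) is clear.

For (b), if $C_v$ is empty, replace it by a point lying in none of the other sets, and take $\tau=\{v\}$. Otherwise let $Y$ be the union of the sets $C_F$ over all $F\in K$ with $F+v\notin K$. Then $Y$ is non-empty, compact and disjoint from $C_v$. Let $p$ be a point of $Y$ nearest to $C_v$, and replace $C_v$ by $C_v^+=\conv(C_v\cup\{p\})$. The distance to $C_v$ is a convex function, so every point of $C_v^+$ other than $p$ is strictly nearer to $C_v$ than $p$ is. Hence $C_v^+\cap Y=\{p\}$. The new nerve is therefore $K\cup2^\tau$, where $\tau=\{w:p\in C_w\}+v$. The point $p$ witnesses $\tau-v\in K$, and $\tau\notin K$ because $p\in Y$.

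For (c), let $\prec$ be the lexicographic order on $\R^d$. For each non-empty face $F$, let $x(F)$ be the least point of $C_F$, and let $x$ be the greatest of these points. Choose a non-empty face $\sigma$ such that
\[
x(\sigma)=x,\text{ and no non-empty proper subset of $\sigma$ has this property.}\tag{$\dagger$}
\]
Every face $F\supseteq\sigma$ has $x(F)=x$. Thus $\tau=\{w:x\in C_w\}$ is the only maximal face containing $\sigma$.

For $w\in\tau\setminus\sigma$, let $D_w$ be the closed $\epsilon$-neighborhood of $C_w$. For all other $w$, let $D_w=C_w$. By compactness, the nerve of $(D_w)_{w\in V}$ is still $K$ if $\epsilon>0$ is small enough. Let $Z$ be the convex set $\{y:y\prec x\}$, and define $D_F$ in the same way as $C_F$. We claim that for $F\in K$, the set $D_F$ meets $Z$ if and only if $F\not\supseteq\sigma$.

If $F\supseteq\sigma$, then $D_F\subseteq C_\sigma$, which misses $Z$. If $F\not\subseteq\tau$, then $x(F)\ne x$, so $x(F)\in Z$. In the remaining case, $F\subseteq\tau$ and $F\cap\sigma\ne\sigma$. Then $C_{F\cap\sigma}$ contains $x$, and by $(\dagger)$ it also contains some $y\in Z$. Any point of the segment $(x,y]$ within distance $\epsilon$ of $x$ lies in $D_F\cap Z$.

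By the claim, $K'$ is the nerve of the sets $D_w\cap Z$, and $K''$ is the nerve of the sets $D_w$ together with $D_z=Z$.
\end{proof}

We turn to Theorem \ref{t.general}. Write $\T$ for $\T_t$. For a complex $L$ on $W$, let
\[
\N(L)=2^W\setminus\T(L).
\]
Note that $\N(K[W])=\N(K)\cap2^W$. The proof consists of three claims. The first describes the effect of adding one maximal face; a homological decomposition of the same shape appears in \cite{KL}.

\medskip
$(\diamondsuit)$ \emph{Let $L$ be a complex on $V$, and let $\tau\notin L$ and $\tau-v\in L$. Then $\T(L\cup2^\tau)\setminus\T(L)$ is the disjoint union of the families}
\[
\N(L[\tau\cup R]),\qquad R\subseteq V\setminus\tau,\quad |R|=t,
\]
\emph{and members of different families are incomparable.}
\medskip

A set $S$ belongs to the difference if and only if $S\notin\T(L)$ and $|S\setminus\tau|\le t$. If $|S\setminus\tau|<t$, then $|S\setminus(\tau-v)|\le t$, and so $S\in\T(L)$. Hence every $S$ in the difference has $|S\setminus\tau|=t$, and $\N(L[\tau\cup R])$ consists exactly of those with $S\setminus\tau=R$. Since distinct sets $R$ of size $t$ are incomparable, $(\diamondsuit)$ follows.

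\medskip
$(\clubsuit)$ \emph{For every $K\in\K$, the family $\N(K)$ has an $h$-peeling.}
\medskip

We use induction on the size of the ground set $V$ and, for fixed $V$, on the number of non-faces of $K$. If $\N(K)$ is empty there is nothing to prove. If $\N(K)=\{V\}$, then $V$ is a minimal non-face of $\T(K)$, so $|V|\le h$ and the single interval $[V,V]$ will do. In all other cases, since $\N(K)$ is closed upwards, there is $v\in V$ with
\begin{equation}\label{e.v}
V-v\in\N(K).
\end{equation}

If $v$ is a cone point of $K$, then $S\in\N(K)$ if and only if $S-v\in\N(K[V-v])$. Take an $h$-peeling of $\N(K[V-v])$, and add $v$ to the top of each interval.

Otherwise, let $K^+=K\cup2^\tau\in\K$ be given by (b). By $(\diamondsuit)$, the family $\N(K)$ is partitioned into $\N(K^+)$ and the families $\N(K[\tau\cup R])$. The first of these has an $h$-peeling, because $K^+$ has fewer non-faces than $K$. As for the others, we have $K^+[V-v]=K[V-v]$, so \eqref{e.v} gives $V\notin\T(K^+)$. But $\tau\cup R\in\T(K^+)$, and hence $\tau\cup R\ne V$. By (a) and the induction hypothesis, each $\N(K[\tau\cup R])$ has an $h$-peeling. Placing the upward-closed family $\N(K^+)$ first and applying Lemma \ref{l.peel}(ii), we obtain $(\clubsuit)$.

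\medskip
$(\spadesuit)$ \emph{Let $K\in\K$, and let $\sigma,\tau,K',K''$ be as in \textup{(c)}. Then $\T(K)\setminus\T(K')$ has an $(h-1)$-peeling.}
\medskip

Fix $v\in\sigma$. Then $F-v\in K'$ for every $F\in K$. In particular, $(\diamondsuit)$ applies with $L=K'$ and $L\cup2^\tau=K$. It therefore suffices to find an $(h-1)$-peeling of $\N(K'[W])$ whenever $W=\tau\cup R$ and $|R|=t$. We claim that
\begin{equation}\label{e.z}
\N(K''[W+z])=\{S+z:S\in\N(K'[W])\}.
\end{equation}
Indeed, let $S\subseteq W$. Then $S\in\T(K'')$, because $W\in\T(K)$. Moreover, $S+z\in\T(K'')$ if and only if $|S\setminus F|\le t$ for some $F\in K'$, or $|S\setminus F|\le t-1$ for some $F\in K$. Passing from $F$ to $F-v$ shows that the second alternative implies the first. So $S+z\in\T(K'')$ if and only if $S\in\T(K')$, which proves \eqref{e.z}.

Since $K''[W+z]\in\K$, the family in \eqref{e.z} has an $h$-peeling by $(\clubsuit)$. All of its members contain $z$, and deleting $z$ from them gives an $(h-1)$-peeling of $\N(K'[W])$. This proves $(\spadesuit)$.

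\medskip
We now prove Theorem \ref{t.general} by induction on $|K|$. If $K=\{\emptyset\}$, then $\T(K)$ consists of all subsets of $V$ of size at most $t$. When $|V|\le t$, this is a simplex and is $0$-collapsible. When $|V|>t$, it is $t$-collapsible, and it has a minimal non-face of size $t+1$, so that $t\le h-1$. If $K\ne\{\emptyset\}$, take the peeling from $(\spadesuit)$, followed by an $(h-1)$-peeling of $\T(K')$. By Lemma \ref{l.peel}, $\T(K)$ is $(h-1)$-collapsible. \qed

\section{Proof of Theorem \ref{t.plane}}

Put $m=t+1$. Let $(C_v)_{v\in V}$ be convex sets in the plane such that $V$ is not $t$-feasible, but all its proper subsets are. For a point $x$, let $M(x)=\{v:x\notin C_v\}$. Then $|M(x)|\ge m$ for all $x$, and every $v\in V$ lies in some set $M(x)$ of size exactly $m$.

Let $P$ be a minimal set of points with $|M(p)|=m$ for all $p\in P$ and $\bigcup_{p\in P}M(p)=V$. If $|P|\le2$, then $|V|\le2m$ and both bounds hold, so assume that $|P|\ge3$. By minimality,
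\begin{equation}\label{e.private}
\text{for each $p\in P$, some $C_v$ contains $P-p$ but not $p$.}
\end{equation}
Hence $P$ is the vertex set of a convex polygon. Label it $p_0,p_1,\dots,p_q$ in cyclic order, and put $p_{q+1}=p_0$.

We encode the family by \emph{arcs}, by which we mean non-empty sets $[i,j]=\{i,\dots,j\}$ of consecutive integers in $[1,q]$. Arcs arising from different $v$ are regarded as distinct. Let $A_v=\{a\in[1,q]:p_a\in C_v\}$.
\begin{itemize}
\item If $v\notin M(p_0)$, the maximal arcs in $[1,q]\setminus A_v$ are the \emph{blue arcs} of $v$.
\item If $v\in M(p_0)$ and $A_v\ne\emptyset$, then $[\min A_v,\max A_v]$ is the \emph{red arc} of $v$, and the maximal arcs in $[\min A_v,\max A_v]\setminus A_v$ are the \emph{blue arcs} of $v$.
\end{itemize}
There are $\rho\le m$ red arcs, and by \eqref{e.private} one of them is $[1,q]$. Every $v\notin M(p_0)$ has a blue arc. So if $\beta$ is the number of blue arcs, then
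\begin{equation}\label{e.n}
|V|\le m+\beta.
\end{equation}

\begin{lemma}\label{l.match}
For every $a\in[1,q]$, there is a bijection between the blue arcs containing $a$ and the red arcs containing $a$, such that each blue arc contains an endpoint of its red partner.
\end{lemma}

\begin{proof}
Suppose that $c$ red arcs contain $a$. Call $v\in M(p_0)$ \emph{idle} if it has no red arc containing $a$. The $m-c$ idle elements belong to $M(p_a)$, and have no blue arc containing $a$. Any other $v$ belongs to $M(p_a)$ if and only if it has a blue arc containing $a$, and it has at most one such arc. As $|M(p_a)|=m$, exactly $c$ blue arcs contain $a$.

Define the \emph{chord} of a red arc $[l,r]$ to be $\conv\{p_l,p_r\}$, and that of a blue arc $[i,j]$ to be $\conv\{p_{i-1},p_{j+1}\}$. The chord of an arc of $v$ lies in $C_v$. If an arc contains $a$, then its chord meets the segment from $p_a$ to $p_0$ in a single point $(1-s)p_a+sp_0$. We call $s$ the \emph{height} of this point and of the arc. Order the $c$ arcs of each color by height.

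We claim that the $k$-th lowest blue arc is strictly higher than the $k$-th lowest red arc. Suppose not, let $s$ be the height of this blue arc, and let $x$ be the point of height $s$. At most $k-1$ of the red arcs have height less than $s$, and at most $c-k$ of the blue arcs have height greater than $s$. Consider any $v$ that is not idle and owns none of these arcs. Then $C_v$ contains a point of height at most $s$, namely $p_a$ or a point of a blue chord. It also contains a point of height at least $s$, namely $p_0$ or a point of a red chord. By convexity, $x\in C_v$. Therefore
\[
|M(x)|\le(m-c)+(k-1)+(c-k)=m-1,
\]
a contradiction.

Now match the arcs in order of height, and let the blue arc $[i,j]$ have partner $[l,r]$. If $[i,j]$ contains neither $l$ nor $r$, then $l\le i-1$ and $r\ge j+1$. In that case, the line through $p_{i-1}$ and $p_{j+1}$ bounds a closed half-plane that contains $p_l$, $p_r$ and $p_0$, but not $p_a$. So the red arc is at least as high as the blue one, contrary to the claim.
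\end{proof}

Fix such a bijection for each $a$. We count the blue arcs in two ways.

\medskip
\emph{The first bound.} Call a blue arc $[i,j]$ \emph{flush} if its partner at $j$ also ends at $j$. A red arc has just one partner at its right endpoint, so there are at most $\rho$ flush arcs. Every blue arc containing $q$ is flush. By Lemma \ref{l.match}, a blue arc that is not flush contains the left endpoint of some red arc.

Let $1=l_1\le\dots\le l_\rho$ be the left endpoints of the red arcs, and suppose that $e$ of them equal $1$. Then exactly $e$ blue arcs contain $1$. Now let $a>1$ be a left endpoint, and let $k$ be the last index with $l_k=a$. At most $k$ red arcs, and hence at most $k$ blue arcs, contain $a$. One of these blue arcs is the partner of $[1,q]$. It contains $1$ or $q$, so it has already been counted. Consequently
\[
\beta\le\rho+e+\sum_{k=e+1}^{\rho}(k-1)\le\rho+1+\binom{\rho}{2}.
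\]
By \eqref{e.n}, we get $|V|\le2m+1+\binom m2=\binom{m+2}{2}=\binom{t+3}{2}$.

\medskip
\emph{The second bound.} Place a token at each end of each red arc, using $2\rho\le 2m$ tokens in all. The \emph{weight} of a subset of $[1,q]$ is the number of tokens on it. By Lemma \ref{l.match}, every blue arc has weight between $1$ and $2m$.

For $\lambda$ a power of $2$, let $\mathcal B_\lambda$ be the set of blue arcs whose weight is at least $\lambda$ and less than $2\lambda$. Consider the arcs of $\mathcal B_\lambda$ containing a given $a$. Their union is the union of at most two of them, so it has weight less than $4\lambda$. Their partners at $a$ are distinct, and each has a token in this union. So there are fewer than $4\lambda$ such arcs. Counting incidences between tokens and arcs of $\mathcal B_\lambda$ gives
\[
\lambda|\mathcal B_\lambda|\le2m\cdot4\lambda,
\]
that is, $|\mathcal B_\lambda|\le8m$. There are at most $\log_2m+2$ values of $\lambda$ to consider, so by \eqref{e.n} we get $|V|\le m(8\log_2m+17)$. \qed

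\section{Proof of Theorem \ref{t.abstract}}

For part (i), by Theorems \ref{t.mo} and \ref{t.general} and the equality $\eta(2,t+1)=2t+2$, it is enough to show that the $1$-collapsible complexes form a flexible class. Apart from elements lying in no face, these are the clique complexes of chordal graphs \cite{Weg}. Equivalently, by \cite{Gav} and the Helly property of subtrees, they are the nerves of families of (possibly empty) subtrees of a finite tree. Property (a) is then clear.

For (b), enlarge the subtree representing $v$ one node at a time. Once it is the whole tree, $v$ is a cone point, so the nerve must change at some step. Stop at the first such step, and let $\tau$ consist of the indices of the subtrees that now contain the node just added. All new faces lie in $\tau$, so $\tau$ is as required.

For (c), let $\sigma=\{u\}$, where $u$ is a simplicial vertex of the chordal graph. Then $K'$ is the clique complex of the graph with $u$ deleted. The complex $K''$ is the clique complex of the graph obtained by joining $z$ to every vertex except $u$. This graph is chordal, since $u$ is still simplicial and its deletion leaves a chordal graph with a universal vertex added. This proves (i).

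\medskip
For part (ii), we begin with a substitute for property (b). Fix a linear order on $V$, and write $S_{<v}$ and $S_{>v}$ for the sets of elements of $S$ below and above $v$. In the \emph{colex} order, $B$ precedes $B'$ if the largest element of $B\triangle B'$ lies in $B'$. For $S\notin K$, let $B(S)$ be the colex-first non-face contained in $S$. It is a minimal non-face, so $|B(S)|\le d+1$.

\begin{lemma}\label{l.cube}
There is a $(d+1)^2$-peeling of $2^V$ in which every interval either consists of faces of $K$, or consists of non-faces having the same value of $B(S)$.
\end{lemma}

\begin{proof}
Let $B$ be a minimal non-face. Then $B(S)=B$ if and only if $B\subseteq S$ and
\[
B_{>v}\cup S_{<v}\in K\qquad\text{for every }v\in B.
\]
By Lemma \ref{l.peel}(i) and (iv), each of these last $|B|$ conditions defines a family with a $d$-peeling. By Lemma \ref{l.peel}(iii), the block $\{S:B(S)=B\}$ has a peeling with bottoms of size at most $|B|+d|B|\le(d+1)^2$. List these blocks in the colex order of $B$, put $K$ last, and concatenate as in Lemma \ref{l.peel}(ii).
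\end{proof}

Given $S\subseteq V$, run the following process. At step $k$, non-faces $B_1,\dots,B_{k-1}\subseteq S$ have been found. Let $R_k$ be the colex-first subset of $V$ of size at most $t$ that meets all of them. If there is no such set, stop; in this case $S\notin\T_t(K)$. Otherwise, record the interval of Lemma \ref{l.cube} that contains $S\setminus R_k$. If this interval consists of faces, stop; in this case $S\in\T_t(K)$. If not, let $B_k=B(S\setminus R_k)$ and continue.

Set $B_k=\emptyset$ if an interval of faces is recorded at step $k$. Then $B_k\cap R_k=\emptyset$ for all $k$, and $B_i\cap R_k\ne\emptyset$ for $i<k$. The skew Bollob\'as theorem \cite{Fra,Kal} states that such a sequence of pairs, with $|B_k|\le d+1$ and $|R_k|\le t$, has length at most $N=\binom{d+t+1}{t}$. So at most $N$ intervals are recorded.

The intervals recorded so far determine the sets $B_i$, the next set $R_k$, and whether the process stops. Hence the sets $S$ with a given complete record form the intersection of at most $N$ preimages of intervals under the maps $S\mapsto S\setminus R_k$. This intersection is an interval whose bottom has size at most $(d+1)^2N$, and it lies either inside or outside $\T_t(K)$.

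Order the records lexicographically. If $S\subseteq S'$ and their records agree before step $k$, then both use the same $R_k$, and the interval of $S'\setminus R_k$ comes no later than that of $S\setminus R_k$. So the intervals inside $\T_t(K)$ form a $(d+1)^2N$-peeling, and Lemma \ref{l.peel}(i) applies.

Finally, take all $d$-subsets of a set of size $d+t$, and add a separate new vertex to each. The resulting hypergraph is $(t+1)$-critical, so
\[
\eta(d+1,t+1)\ge\binom{d+t}{t}=\frac{d+1}{d+t+1}\,N.
\]
This gives the last assertion of (ii). \qed

\section{Closing Remarks}

For abstract complexes with $d\ge2$, the exact bounds in Conjecture \ref{c.kl} are not proved here. Property (b) is what is missing from our argument. We obtained it by letting a convex set grow, and we know of no such operation on a general $d$-collapsible complex.

For convex sets, Theorem \ref{t.main} shows that the optimal Leray, collapsibility and colorful Helly bounds are all determined by the one number $h(d,t)$. In the plane this number lies between $3(t+1)$ and $O(t\log t)$. Lemma \ref{l.match} looks at the polygon from the single vertex $p_0$, and using several vertices might remove the logarithm. Is $h(2,t)$ linear in $t$? More generally, what is the order of growth of $h(d,t)$ for fixed $d\ge3$?

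\begin{thebibliography}{99}

\bibitem{AHJ} R. Aharoni, R. Holzman and Z. Jiang, Rainbow fractional matchings, \emph{Combinatorica} 39 (2019), 1191--1202.

\bibitem{BK} J. Briggs and M. Kim, Choice functions in the intersection of matroids, \emph{Electron. J. Combin.} 26 (2019).

\bibitem{Eck} J. Eckhoff, A survey of the Hadwiger--Debrunner $(p,q)$-problem, in \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, Springer, 2003, 347--377.

\bibitem{Fra} P. Frankl, An extremal problem for two families of sets, \emph{European J. Combin.} 3 (1982), 125--127.

\bibitem{Gav} F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 47--56.

\bibitem{JKL} A. S. Jobson, A. E. K\'ezdy and J. Lehel, Eckhoff's problem on convex sets in the plane, \emph{Electron. J. Combin.} 28 (2021).

\bibitem{Kal} G. Kalai, Intersection patterns of convex sets, \emph{Israel J. Math.} 48 (1984), 161--174.

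\bibitem{KM} G. Kalai and R. Meshulam, A topological colorful Helly theorem, \emph{Adv. Math.} 191 (2005), 305--311.

\bibitem{KeL} A. E. K\'ezdy and J. Lehel, An asymptotic resolution of a conjecture of Szemer\'edi and Petruska, \emph{Discrete Math.} 346 (2023).

\bibitem{KL} M. Kim and A. Lew, Leray numbers of tolerance complexes, \emph{Combinatorica} 43 (2023); arXiv:2109.03030.

\bibitem{MO} L. Montejano and D. Oliveros, Tolerance in Helly-type theorems, \emph{Discrete Comput. Geom.} 45 (2011), 348--357.

\bibitem{Sel} S. Selvaraja, Tolerance complexes of chordal graphs and squarefree symbolic powers, arXiv:2611.14384 (2026).

\bibitem{Weg} G. Wegner, $d$-collapsing and nerves of families of convex sets, \emph{Arch. Math.} 26 (1975), 317--321.

\end{thebibliography}

\end{document}
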